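\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}
\newcommand{\size}{\mathit{size}}
\newcommand{\rounds}{\mathit{rounds}}
\newcommand{\Dom}{\mathrm{Dom}}

\title{Sharp bounds for constraint propagation and\\
a near-quadratic lower bound for\\ monotone arc consistency testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berkholz and Verbitsky proved that a propagation-based arc consistency
algorithm needs time $\Omega(kl)$ on colored graphs with $k$ and $l$ edges,
and time $\Omega(n^3)$ on graphs with $n$ vertices in total. We strengthen
this theorem in two ways.

First, we allow the propagation rule to be replaced by any correct system of
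Horn rules. The system may use auxiliary atoms, may be tailored to the target
graph, and may have size $2^{(kl)^\delta}$. For polynomially related $k$
and $l$ we prove that it still needs $(kl)^{1-\varepsilon}$ steps, even if
all rules fire in parallel. The bound is unconditional and covers monotone
circuits.

Second, for the original rule we find the optimal constants. The worst-case
cost of propagation is asymptotically $2kl$ and $\frac4{27}n^3$ respectively.
We also refute the conjecture that a win in the existential 2-pebble game
never takes more than about $\frac12v(A)v(B)$ rounds.
\end{abstract}

\section{Introduction}

An instance of the \emph{constraint satisfaction problem} is a pair of finite
structures $G$ and $H$, and a solution is a homomorphism from $G$ to $H$
\cite{FV}. We mostly consider \emph{colored graphs}, that is, simple
undirected graphs in which every vertex has one color. The vertices of $G$
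are the \emph{variables} and those of $H$ are the \emph{values}. A
\emph{system of domains} gives each variable $x$ a nonempty set $D_x$ of
values of the same color as $x$. It is \emph{arc consistent} if, for all
adjacent $x$ and $y$, every value in $D_x$ has a neighbor in $D_y$.

\begin{center}
\fbox{\parbox{.88\textwidth}{\textsc{AC-Problem}\\[1mm]
\begin{tabular}{rl}
\textit{Input}: & Colored graphs $G$ and $H$.\\
\textit{Question}: & Is there an arc consistent system of domains?
\end{tabular}}}
\end{center}

If there is none, we call the pair \emph{inconsistent}. The standard
algorithms start from the full color classes and repeatedly delete a value
that has lost all its neighbors in some adjacent domain. Berkholz and
Verbitsky \cite{BV} call them \emph{propagation-based}. They gave one that
runs in time $O(v(G)e(H)+e(G)v(H))$, where $v$ counts vertices and $e$ counts
edges. Their main result \cite[Theorem 5.3]{BV} is that every
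propagation-based algorithm needs more than $\frac18(k-1)(l-4)$ steps on some
pair with $e(G)=k$ and $e(H)=l$, and more than $\frac1{16}n^3$ steps on some
pair with $n$ vertices in total. Berkholz later bounded the propagation depth
of the higher levels of local consistency \cite{B14}. For sufficiently high
levels he had proved time lower bounds that hold for all multi-tape Turing
machines \cite{B12}, but these do not reach arc consistency.

The theorem of \cite{BV} concerns one fixed inference rule, whose only facts
have the form ``$a$ has been deleted from $D_x$''. An algorithm might save time
by deriving other facts, for example about sets of values, about tuples of
variables, or about the effect of many steps at once. Our main result,
Theorem~\ref{thm:horn}, shows that no monotone scheme of this kind saves a
polynomial factor on sparse graphs. We allow any system of Horn rules that
decides the \textsc{AC-Problem} from the edges of $G$. The system may depend
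arbitrarily on $H$, and its size may be $2^{(kl)^\delta}$. We prove that it
needs $(kl)^{1-\varepsilon}$ \emph{parallel rounds}. Thus the bound does not
depend on how the rules are scheduled or on the number of processors. The
model contains propagation-based algorithms, the Horn formulation of Kasif
\cite{Kasif}, and monotone circuits. For the connection between such circuits
and unit propagation, see \cite{BKNW}.

For the original rule we obtain asymptotically exact bounds.
Theorem~\ref{thm:sharp} replaces the constants $\frac18$ and $\frac1{16}$ by
$2$ and $\frac4{27}$, which are optimal for the cost measure of \cite{BV}.
Both follow from one construction that works for sparse and dense $H$ alike.
Theorem~\ref{thm:depth} refutes the conjecture on the length of the
existential 2-pebble game made in \cite[Section 6]{BV}.

The main result bounds the depth of a computation by almost the square of the
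number of relevant input bits. Results of this type are called
\emph{supercritical trade-offs}. For resolution they were studied in
\cite{B12a,R16,BT}. The first ones for monotone circuits are due to de~Rezende
et al.\ \cite{RFJNP} and G\"o\"os et al.\ \cite{GMRS}, for functions designed
for that purpose. Here the function is prescribed, and the depth has to come
close to the size of its natural circuit. Our hard instances use a counter
that decreases once per lap of a cycle, as in the \textsc{Domino} benchmark
analyzed in \cite{BV}. We widen the cycle to a cylinder and store the counter
digit by digit. Cylinders and digit representations also occur in
\cite{RFJNP} and \cite{BT}, respectively. We then hide the instance behind
pointers. This is the lifting method of Raz and McKenzie \cite{RM}, extended
to dag-like models by Garg et al.\ \cite{GGKS} and combined with sunflowers by
Lovett et al.\ \cite{LMMPZ}. We prove the version that we need.

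Section~\ref{sec:prelim} collects definitions and a sunflower lemma.
Section~\ref{sec:examples} gives three examples of slow propagation.
Section~\ref{sec:horn} introduces Horn systems and contains the lifting
argument. The time bounds are derived in Section~\ref{sec:time}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and $N(a)$ for the neighborhood of a vertex $a$.

A \emph{binary structure} is a finite set with unary and binary relations. In
the \emph{existential 2-pebble game} on binary structures $A$ and $B$, each
player has two pebbles. In a round, Spoiler places or moves one of his pebbles
on $A$, and Duplicator does the same with the matching pebble on $B$. She
loses once the pebbled pairs fail to form a partial homomorphism. The least
number of rounds in which Spoiler can force this is $D(A,B)$. If it is finite,
it is at most $v(A)v(B)+1$ \cite[Corollary 2.3]{BV}.

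The \emph{winner proof system} of \cite{BV} works with pairs in
$V(G)\times V(H)$. Its axioms are the pairs of differently colored vertices. A
pair $(x,a)$ can be derived from $\{y\}\times N(a)$ for any $y\in N(x)$, and
$\bot$ can be derived from $\{y\}\times V(H)$ for any $y$. The size of a proof
is the total number of premises of its derivation steps. For an inconsistent
pair, $\size(G,H)$ is the least size of a proof of $\bot$. For connected
graphs with at least two vertices, \cite[Theorem 4.1]{BV} gives
\begin{equation}\label{eq:upper}
\size(G,H)<2\,v(G)e(H)+v(H).
\end{equation}
As in \cite{BV}, a propagation-based algorithm is charged for every premise of
the proof that it produces. Its time on an inconsistent pair is therefore at
least $\size(G,H)$.

A \emph{$p$-random set} contains each element independently with probability
$p$. For a nonempty family $\mathcal L$ of nonempty sets, put
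$\mu=\sum_{A\in\mathcal L}p^{|A|}$ and $\Delta=\sum p^{|A\cup B|}$, where the
second sum is over all ordered pairs of intersecting members, including equal
ones. By Janson's inequality \cite[Theorem 2.14]{JLR}, a $p$-random set
contains no member of $\mathcal L$ with probability at most
$e^{-\mu^2/(2\Delta)}$. The following consequence is a form of Rossman's
robust sunflower lemma \cite{Rossman}.

\begin{lemma}\label{lem:sunflower}
Let $u\ge1$, $0<p,\eta\le\frac12$ and $r\ge4u\ln(1/\eta)/p$. Let $\mathcal R$
be a family of at least $r^u$ sets of size $u$. Then some member has a proper
subset $R_0$ such that, with probability at least $1-\eta$, a $p$-random set
contains $R\setminus R_0$ for some $R\in\mathcal R$ with $R_0\subset R$.
\end{lemma}

\begin{proof}
Choose $R_0$ maximal among the sets of size less than $u$ that lie in at least
$r^{u-|R_0|}$ members. The empty set is such a set. Put $d=u-|R_0|$ and
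$\mathcal L=\{R\setminus R_0: R_0\subset R\in\mathcal R\}$. Then
$|\mathcal L|\ge r^d$, and a set of size $j\in[d]$ lies in at most $r^{d-j}$
members of $\mathcal L$. Since $\mu=|\mathcal L|p^d$ and $rp\ge d$, we get
\[
\Delta\le|\mathcal L|\sum_{j=1}^d\binom dj r^{d-j}p^{2d-j}
\le\mu^2\Bigl(\bigl(1+\tfrac1{rp}\bigr)^d-1\Bigr)\le\mu^2\,\frac{2d}{rp}.
\]
The failure probability is thus at most $e^{-rp/(4d)}\le\eta$.
\end{proof}

\section{Three examples of slow propagation}\label{sec:examples}

\subsection{Long games}

In the \textsc{Domino} example, deletions spread in two directions, and the
game lasts about $\frac12v(A)v(B)$ rounds. It was conjectured in \cite{BV}
that this is the maximum. One spare value suffices to block one direction.

\begin{theorem}\label{thm:depth}
For all $M\ge4$ and $N\ge2$ there are structures $A$ and $B$ with three binary
relations such that $v(A)=M$, $v(B)=N$ and $M(N-1)\le D(A,B)<\infty$.
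\end{theorem}

\begin{proof}
Let $n=N-1$. The structure $A$ has red arcs $x_1\to x_2\to\dots\to x_M$, a blue
arc $x_M\to x_1$, and a green arc $x_1\to x_3$. The structure $B$ has universe
$[n]\cup\{*\}$. It has red arcs $a\to a$ for $a\in[n]$ and blue arcs
$a\to a+1$ for $a\in[n-1]$. For every element $b$, including $*$, it also has a
red and a blue arc $*\to b$, and green arcs $1\to b$ and $b\to1$.

If Spoiler pebbles $x_1$ and $x_3$, one of the two answers must be $1$. From
there he walks forward along the cycle. The answer has to increase at each
blue arc, and no blue arc leaves $n$. Hence $D(A,B)<\infty$.

Give $(x_i,a)$ the rank $(n-a)M+M-i$ if $a\in[n]$, and give $(x_i,*)$ the rank
$\infty$. Let $0\le t\le nM-3$. Suppose that one pebble pair rests on $(x,a)$,
which has rank at least $t+1$, and that Spoiler puts his other pebble on $y$.
Duplicator can answer with a pair of rank at least $t$, as follows.
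\begin{itemize}
\item If $y=x$, she answers $a$.
\item If the green arc joins $x$ and $y$, she answers $1$. The rank is at
least $nM-3$.
\item If $x\to y$ is red or blue and $a\ne*$, she answers $a$ or $a+1$,
respectively. The rank drops by one. In the blue case $a<n$, because the rank
of $(x,a)$ is positive.
\item In all other cases she answers $*$.
\end{itemize}
She also answers $*$ whenever no other pebble is on the board. After round
$j\le nM-1$, all pebbled pairs then have rank at least $nM-1-j$. So she
survives $nM-1$ rounds.
\end{proof}

\subsection{Large proofs}

The next construction shows that \eqref{eq:upper} is asymptotically exact.

\begin{theorem}\label{thm:size}
Let $M\ge7$, $N\ge10$ and $N+2\le l\le\binom{N-7}2+9$. There is an
inconsistent pair of connected graphs in four colors with $v(G)=e(G)=M$,
$v(H)=N$, $e(H)=l$ and
\[
\size(G,H)\ge2(M-6)(l-9).
\]
\end{theorem}

\begin{proof}
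Let $K$ be a graph with $N-7$ vertices and $l-9$ edges in which a vertex $c$ is
adjacent to all others. Since $K$ has at least as many edges as vertices, $c$
lies in a triangle. Hence every vertex of $K$ is joined to $c$ by a walk of
each length at least $3$.

The graph $H$ consists of $K$, colored white, together with white vertices
$z,z'$, a black vertex $o$, red vertices $r_1,r_2$ and blue vertices
$b_1,b_2$. Its nine further edges form the triangle $zz'o$ and the paths
$z\,r_1b_1c$ and $c\,r_2b_2z$. The graph $G$ consists of a white path
$x_0\dots x_m$ with $m=M-4$, a black neighbor $y_0$ of $x_0$, and a red vertex
$y_1$ and a blue vertex $y_2$ that form a triangle with $x_m$.

No vertex of $K$ has a black neighbor, so all pairs in $\{x_0\}\times V(K)$ can
be derived. By induction, so can all pairs in $\{x_i\}\times V(K)$. From
$(x_m,c)$ we derive $(y_1,r_2)$ and $(y_2,b_1)$, then $(y_1,r_1)$, and
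then $\bot$.

Now fix $0\le i\le m-3$ and $a\in V(K)$. We show that every proof of $\bot$
contains $(x_i,a)$. Choose a walk $a=a_i,\dots,a_m=c$ in $K$. Let $z_j=z$ if
$m-j$ is even, and $z_j=z'$ otherwise. Let $S$ consist of the pairs
$(x_j,a_j)$ for $i\le j\le m$, the pairs $(x_j,z_j)$ for $0\le j\le m$, and
\[
(y_0,o),\quad(y_1,r_1),\quad(y_1,r_2),\quad(y_2,b_1),\quad(y_2,b_2).
\]
The set $S$ contains no axiom. For every $(x,b)\in S\setminus\{(x_i,a)\}$ and
every $y\in N(x)$, it meets $\{y\}\times N(b)$. Consequently, the first member
of $S$ that occurs in a proof can only be $(x_i,a)$. Some member must occur,
because $S$ meets every set $\{y\}\times V(H)$.

A derivation of $(x_i,a)$ has $|N(a)|$ premises. Summing over $i$ and $a$
gives at least $(m-2)\cdot2e(K)=2(M-6)(l-9)$ premises.
\end{proof}

\subsection{Counters on a cylinder}\label{sec:cylinder}

The third example remains slow when Spoiler has many pebbles. We describe it
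as a query problem. It is turned into a pair of graphs in
Section~\ref{sec:reduction}.

Let $Z$ be a set of \emph{registers}. Each register $v$ has a finite nonempty
set $\Dom(v)$ of possible values, and it is \emph{constant} if there is only
one. Let $\Phi$ be a set of partial assignments, called \emph{nogoods}. In the
\emph{query game} on $\Phi$ with $p$ pebbles, Spoiler holds a partial
assignment, which is initially empty. In each move he forgets any part of it,
asks for one register, and adds Duplicator's answer. He may never hold more
than $p$ registers. He wins once, for some nogood, he holds the values that it
gives to all its non-constant registers.

Fix integers $L,w,b\ge2$ and $h\ge1$. There is a node $u_0$ in layer $0$, and
there are $w$ nodes in each of the layers $1,\dots,L$. Layer $i<L$ is followed
by layer $i+1$, and layer $L$ is followed by layer $1$. For $j\in[w]$, let
$u^j$ be the $j$-th node of the layer that follows the layer of $u$. The nodes
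in layer $L$ are called \emph{strict}.

A \emph{counter} is a vector $c\in\{0,\dots,b-1\}^h$. Counters are ordered
lexicographically, and $\top$ is the largest one. For $t\in[h+1]$ and
$i\in[h]$, define
\[
\varphi_t^i(d)=\begin{cases}d&\text{if }i<t,\\ d-1&\text{if }i=t,\\
b-1&\text{if }i>t,\end{cases}
\qquad\text{and}\qquad
\varphi_t(c)=\bigl(\varphi_t^i(c_i)\bigr)_{i\in[h]}.
\]
Thus $\varphi_{h+1}(c)=c$. For $t\le h$, either $\varphi_t(c)$ has an entry
$-1$ or it is a counter smaller than $c$. We say that $t$ \emph{certifies}
$c'\le c$ if $c'_i\le\varphi_t^i(c_i)$ for all $i$. If $c'=c$, then $t=h+1$
does so. If $c'<c$, then the first position where they differ does so.

Each node $u$ has the following registers.
\begin{itemize}
\item A register $\sigma_u$ with values $(j,t)\in[w]\times[h+1]$, where
$t\le h$ is required if $u$ is strict. Such a value \emph{points to} $u^j$.
\item Registers $z_{u,i,d}$ with values $0$ and $1$, for $i\in[h]$ and
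$-1\le d\le b-1$. As exceptions, $z_{u,i,-1}$ is the constant $0$ and
$z_{u_0,i,b-1}$ is the constant $1$.
\end{itemize}
For every node $u$, every $(j,t)\in\Dom(\sigma_u)$, every $i\in[h]$ and every
$0\le d\le b-1$, the set $\Phi(L,w,b,h)$ contains the nogood
\[
C(u,j,t,i,d):\qquad\sigma_u=(j,t),\quad z_{u,i,d}=1,\quad
z_{u^j,i,\varphi_t^i(d)}=0.
\]
Each nogood mentions only one digit position. So there are few nogoods,
although there are $b^h$ counters.

\begin{lemma}\label{lem:cylinder}
If $w\ge2p$, then Duplicator survives $Lb^h$ queries in the game on
$\Phi(L,w,b,h)$ with $p$ pebbles.
\end{lemma}

\begin{proof}
Duplicator keeps a set of \emph{active} nodes, each with a counter $c(u)$. One
of them is the \emph{front}. She also stores a value for each $\sigma_u$. She
lets $z_{u,i,d}=1$ exactly if $u$ is active and $c_i(u)\le d$. This defines a
total assignment, from which she answers. She never changes a register that
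Spoiler holds, and she maintains three conditions.
\begin{enumerate}
\item Spoiler holds no register of the front.
\item The front has the least counter among the active nodes.
\item If $u$ is active, $u$ is not the front, and $\sigma_u=(j,t)$, then $u^j$
is active and $t$ certifies $c(u^j)\le c(u)$.
\end{enumerate}
Initially only $u_0$ is active, and its counter is $\top$.

Before each answer she moves the front from its node $u$ to a node $u^j$. She
chooses $u^j$ so that it owns neither a held register nor the queried one, and
so that no held register points to it. At most $2(p-1)+1<w$ nodes are excluded.
She makes $u^j$ active. Its new counter is the predecessor of $c(u)$ if $u$ is
strict, and $c(u)$ otherwise. She lets $\sigma_u$ point to $u^j$.

Next, for each active $u'$ whose register $\sigma_{u'}$ points to $u^j$, she
resets the second component of that register to certify $c(u^j)\le c(u')$. The
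inequality holds by condition~2. If $u'$ is strict, then so is $u$, and the
inequality is strict, so a value $t\le h$ is available. None of the changed
registers is held, and the three conditions hold again after the answer.

The maps $\varphi_t^i$ are monotone. By condition~3, her assignment can
therefore agree with a nogood $C(u,j,t,i,d)$ only if $u$ is the front. In that
case Spoiler does not hold $\sigma_u$, so he has not won. The front can visit
the $L$ layers once for each of the $b^h$ counters.
\end{proof}

\section{Horn proof systems}\label{sec:horn}

A \emph{rule} has the form $f\leftarrow f_1\wedge\dots\wedge f_j$, where
$j\ge0$ and $f,f_1,\dots,f_j$ are atoms. The \emph{size} of a set of rules is
the total number of occurrences of atoms in it. A given set of atoms is derived
in round $0$. In each later round, all rules whose premises have been derived
earlier fire at once.

Fix a colored graph $H$ and a set $V$ of colored vertices. Introduce an
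\emph{edge atom} $e_{xy}$ for each pair $\{x,y\}\subseteq V$. A \emph{Horn
system for $(V,H)$} is a set $\Pi$ of rules with the following property. For
every graph $G$ on $V$, the atom $\bot$ is derivable from the edge atoms of $G$
if and only if $(G,H)$ is inconsistent. Arbitrary further atoms are allowed.
For inconsistent $(G,H)$, let $\rounds(\Pi,G)$ be the first round in which
$\bot$ is derived.

The winner proof system is one example. It has a rule without premises for
each axiom, and the rules
\[
(x,a)\leftarrow e_{xy}\wedge\bigwedge_{b\in N(a)}(y,b),\qquad\qquad
\bot\leftarrow\bigwedge_{a\in V(H)}(y,a).
\]
It has polynomial size and needs at most $v(G)v(H)+1$ rounds. Some restriction
on size is necessary for a lower bound: with one rule for each inconsistent
graph, a single round suffices.

We now relate Horn rules to the query game. Let $\Phi$ be a set of nogoods on
$Z$, and give every register $m$ copies. Introduce an \emph{input atom}
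$[C,\alpha]$ for each $C\in\Phi$ and each map $\alpha$ from the registers of
$C$ to $[m]$. A \emph{selection} is a map $\pi:Z\to[m]$. A \emph{table} $y$
assigns a value $y(v,j)\in\Dom(v)$ to each $(v,j)\in Z\times[m]$. Put
\begin{align*}
I(\pi)&=\{[C,\alpha]:\alpha\text{ is a restriction of }\pi\},\\
J(y)&=\{[C,\alpha]:y(v,\alpha(v))\ne C(v)\text{ for some register $v$ of }C\}.
\end{align*}

The next lemma is a lifting theorem in the style of \cite{GGKS,LMMPZ}. Its
proof uses ideas from Razborov's approximation method \cite{R85} and from
H\aa stad's switching lemma \cite{Hastad}.

\begin{lemma}\label{lem:lift}
Suppose that every register has at most $q$ values, where $q\ge2$. Let $W$ and
$m$ be positive integers with
\[
m\ge256\,W^2q^3\ln(2q|Z|m).
\]
Let $\Pi$ be a set of rules with at most two premises each, over fewer than
$2^W$ atoms, which include $\bot$ and all input atoms. Suppose that $\bot$ is
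not derivable from any $J(y)$. Then there is a selection $\pi$ with the
following property. If $\bot$ is derived from $I(\pi)$ in $\tau$ rounds, then
Spoiler wins the query game on $\Phi$ with $3W$ pebbles within $2W\tau$
queries.
\end{lemma}

\begin{proof}
Put $\eta=(2q|Z|m)^{-8W}$ and $r=8Wq\ln(1/\eta)$. The hypothesis says that
$m\ge4q^2r$.

A \emph{term} is a set of at most $3W$ triples $(v,j,a)$ with distinct
registers $v$, with $j\in[m]$ and with $a\in\Dom(v)$. There are at most
$(2q|Z|m)^{3W}$ terms. A table $y$ \emph{matches} a term if $y(v,j)=a$ for each
of its triples. We use the uniform distribution on tables.

For a set $Y$ of tables, an atom $f$ and a term $K$, let $Y(f,K)$ consist of
those $y\in Y$ that match $K$ and for which $f$ is not derivable from $J(y)$.
Start with the set $Y$ of all tables. As long as some $Y(f,K)$ is nonempty and
has probability at most $\eta$, remove it from $Y$. Each pair $(f,K)$ is used
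at most once, so the removed tables have probability at most
$2^W(2q|Z|m)^{-5W}<q^{-3W}$. From now on $Y$ is the final set.

We say that $K$ \emph{forces} $f$ if $Y(f,K)=\emptyset$. Forcing is inherited
by larger terms. A term that forces all premises of a rule forces its
conclusion. No term forces $\bot$, since every term is matched with
probability at least $q^{-3W}$.

Let $|K|\le W$. Call a term $R$ \emph{critical for $(f,K)$} if it shares no
register with $K$, if $1\le|R|\le2W$, and if $K\cup R$ forces $f$ while
$K\cup R_0$ does not for any $R_0\subsetneq R$.

\begin{claim}\label{cl:count}
Fewer than $(qr)^u$ terms of size $u$ are critical for $(f,K)$.
\end{claim}

Suppose otherwise. By averaging, some table $y_0$ matches at least $r^u$ of
them. Identify these terms with their sets of pairs $(v,j)$. A random table
agrees with $y_0$ on each pair independently, with probability at least $1/q$.
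Apply Lemma~\ref{lem:sunflower} with $p=1/q$. It gives a proper subset $R_0$ of
a critical term with the following property: conditioned on matching
$K\cup R_0$, a random table matches $K\cup R$ for some critical $R$ with
probability at least $1-\eta$. Hence $Y(f,K\cup R_0)$ has probability at most
$\eta$, and so it is empty. This contradicts criticality and proves the claim.

\medskip
Given a selection $\pi$, associate with a partial assignment $\rho$ on at most
$3W$ registers the term $K_\pi(\rho)$ of all triples $(v,\pi(v),\rho(v))$. We
say that $\rho$ \emph{accepts} $f$ if $K_\pi(\rho)$ forces $f$. For
$|\rho|\le W$, we say that $\rho$ \emph{rejects} $f$ if no extension of $\rho$
by at most $2W$ registers, including $\rho$ itself, accepts $f$.

To \emph{evaluate} $f$, start with the empty assignment $\rho$. While
$|\rho|\le W$ and $\rho$ neither accepts nor rejects $f$, choose a minimal
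accepting extension by at most $2W$ registers. Query its new registers and add
the answers to $\rho$.

\begin{claim}\label{cl:good}
There is a selection $\pi$ for which every evaluation, of any atom and with
any answers, ends with $|\rho|\le W$.
\end{claim}

Fix $f$, and suppose that an evaluation ends with $U>W$ registers. It
determines terms $\emptyset=K_0\subset K_1\subset\dots\subset K_g$ with
$|K_g|=U$. Each $K_{i+1}$ arises from $K_i$ by adding a term that is critical
for $(f,K_i)$ and then possibly changing the values in the added triples. We
count such sequences without reference to $\pi$. There are at most $2^U$
choices for the sizes of the added terms. By Claim~\ref{cl:count}, each choice
allows at most $(q^2r)^U$ sequences. A uniformly random $\pi$ selects the
copies named in $K_g$ with probability $m^{-U}$. So it fails for $f$ with
probability at most
\[
\sum_{U>W}(2q^2r/m)^U\le2^{-W}.
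\]
There are fewer than $2^W$ atoms, which proves the claim.

\medskip
Fix this $\pi$. Spoiler keeps an atom $f$ that is derivable from $I(\pi)$, and
he holds an assignment $\rho$ that rejects it. He begins with $\bot$ and the
empty assignment.

Suppose that $f$ is first derived in a positive round, by a rule whose
premises were derived earlier. While holding $\rho$, Spoiler evaluates these
premises, reusing all values that he holds. This takes at most $2W$ queries
and $3W$ pebbles. If every evaluation ended by accepting its premise, the
assignment that he now holds would accept $f$. This is impossible, since it
extends $\rho$ by at most $2W$ registers. So some evaluation ends with an
assignment that rejects its premise. Spoiler continues with this premise and
this assignment, and forgets the rest.

After at most $\tau$ such stages, $f$ is an input atom
$[C,\alpha]\in I(\pi)$. Let $v$ be a non-constant register of $C$. If $\rho$
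did not give $v$ the value $C(v)$, then $\rho$ or an extension by one register
would give $v$ a different value. Since $\alpha(v)=\pi(v)$, that assignment
would accept $f$. But $\rho$ rejects $f$, so Spoiler has won.
\end{proof}

\section{Time complexity of arc consistency}\label{sec:time}

\subsection{Reduction to colored graphs}\label{sec:reduction}

It is convenient to pass through simulation between labelled transition
systems, which we state in terms of rules. A \emph{product program} has finite
sets $P$ and $Q$, a goal $(p_0,a_0)\in P\times Q$, a set of \emph{labels}, and
a set of \emph{arcs} $(p,\lambda,p')$ with $p,p'\in P$. Each label $\lambda$
comes with a partial map from $Q$ to subsets of $Q$, also denoted by
$\lambda$. For each $a$ on which $\lambda$ is defined, the arc
$(p,\lambda,p')$ contributes the rule
\[
(p,a)\leftarrow\bigwedge_{a'\in\lambda(a)}(p',a').
\]

Add a spare element $*$ and put $Q^*=Q\cup\{*\}$. For each label, define
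\[
R_\lambda=\{(a,a'):a'\in\lambda(a)\}\cup
\{(a,*):a\in Q,\ \lambda(a)\text{ undefined}\}\cup(\{*\}\times Q^*).
\]
Add one more label $\omega$, with the single arc $(p_0,\omega,p_0)$ and with
$R_\omega=(Q^*\times\{a_0\})\cup(\{a_0\}\times Q^*)$.

We now subdivide as in \cite[Lemma 5.1]{BV}. The graph $G$ has white vertex set
$P$. For each arc $(p,\lambda,p')$ it has a path $p\,g\,g'p'$, where $g$ and
$g'$ are new vertices of colors $(\lambda,1)$ and $(\lambda,2)$. If $p=p'$,
this path is a triangle. The graph $H$ is built in the same way from $Q^*$ and
the pairs in the relations $R_\lambda$.

\begin{lemma}\label{lem:product}
The pair $(G,H)$ is inconsistent if and only if the goal is derivable. This
remains true if some arcs are removed from the program and the three edges of
each corresponding path are removed from $G$.
\end{lemma}

\begin{proof}
Nonempty sets $D_p\subseteq Q^*$, for $p\in P$, extend to an arc consistent
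system exactly when the following holds for each arc $(p,\lambda,p')$. Every
element of $D_p$ has an $R_\lambda$-successor in $D_{p'}$, and every element of
$D_{p'}$ has an $R_\lambda$-predecessor in $D_p$. Necessity follows by tracing
the path of the arc. For sufficiency, give $g$ and $g'$ the values that come
from $R_\lambda\cap(D_p\times D_{p'})$. The isolated vertices of removed paths
cause no difficulty, as every color occurs in $H$.

Suppose that the goal is not derivable. Let $D_p$ consist of $*$ and all $a$
for which $(p,a)$ is not derivable. For $\lambda\ne\omega$, successors exist by
the form of the rules, and $*$ is a predecessor of every element. For $\omega$,
the element $a_0\in D_{p_0}$ serves in both directions.

Conversely, in an arc consistent system no derivable pair $(p,a)$ has
$a\in D_p$, by induction on the derivation. The arc labelled $\omega$ requires
$a_0\in D_{p_0}$. So the goal is not derivable.
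\end{proof}

We apply this to the input atoms of $\Phi(L,w,b,h)$ with $m$ copies. The
position on the cylinder and the chosen copies are stored in $G$, and the
counter is stored in $H$.

\begin{lemma}\label{lem:graphs}
For fixed $h$ there are a colored vertex set $V$, a colored graph $H$, and a
graph $G_I$ on $V$ for each set $I$ of input atoms, with the following
properties.
\begin{enumerate}
\item Each pair of vertices is an edge of all $G_I$, or of none, or of exactly
those $G_I$ for which $I$ contains one particular input atom.
\item $|V|$ and $e(G_I)$ are $O(Lbw^2m^{2h+1})$, while $v(H)$ and $e(H)$ are
$O(b^hw(w+b))$.
\item $(G_{I(\pi)},H)$ is inconsistent for every selection $\pi$.
\item $(G_{J(y)},H)$ is not inconsistent for any table $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Below, $u$ is a node, $c$ is a counter, $\alpha,\alpha'\in[m]^h$ and
$\gamma\in[m]$. The set $P$ consists of two elements $\mathit{root}$ and
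$\mathit{sink}$ and of all tuples
\[
(u,\alpha),\qquad(u,\alpha,\gamma),\qquad(u,\alpha,\gamma,j,t,\alpha')
\quad\text{with }(j,t)\in\Dom(\sigma_u).
\]
The set $Q$ consists of all $c$, all $(c,j,t)$ with $(j,t)\in[w]\times[h+1]$,
and all $(c,i)$ with $0\le i\le h$. The goal is $(\mathit{root},\top)$. There
are five kinds of arcs. Each label is undefined except as stated.
\begin{enumerate}
\item[(a)] Arcs from $\mathit{root}$ to each $(u_0,\alpha)$. Their label maps
$c$ to $\{c\}$.
\item[(b)] Arcs from $(u,\alpha)$ to each $(u,\alpha,\gamma)$. Their label maps
$c$ to $\{(c,j,t):(j,t)\in\Dom(\sigma_u)\}$. It depends only on whether $u$ is
strict.
\item[(c)] Arcs from $(u,\alpha,\gamma)$ to each
$(u,\alpha,\gamma,j,t,\alpha')$. Their label depends only on $(j,t)$. It maps
$(c,j,t)$ to the set of all $(c,i)$ with $i\in[h]$, together with $(c,0)$ if
$\varphi_t(c)$ is a counter.
\item[(d)] An arc from $(u,\alpha,\gamma,j,t,\alpha')$ to $(u^j,\alpha')$. Its
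label depends only on $t$. It maps $(c,0)$ to $\{\varphi_t(c)\}$ whenever
$\varphi_t(c)$ is a counter.
\item[(e)] For each $i\in[h]$ and $0\le d<b$, an arc from
$(u,\alpha,\gamma,j,t,\alpha')$ to $\mathit{sink}$. Its label depends only on
$(i,d)$. It maps $(c,i)$ to $\emptyset$ whenever $c_i=d$.
\end{enumerate}
An arc of kind (e) is kept if and only if $I$ contains the atom
\[
[\,C(u,j,t,i,d),\ (\gamma,\alpha_i,\alpha'_i)\,],
\]
where the copies are listed in the order of the three registers of the nogood.
Let $G_I$ and $H$ be the graphs of Lemma~\ref{lem:product}.

Part~1 is immediate. There are $O(Lbw^2m^{2h+1})$ arcs and $O(w+b)$ labels, and
each relation $R_\lambda$ has $O(|Q|)=O(b^hw)$ pairs. This gives part~2.

For part~3, let $\alpha(u,c)$ be the tuple with entries $\pi(z_{u,i,c_i})$. We
show that $((u,\alpha),c)$ is derivable for $\alpha=\alpha(u,c)$. We use
induction on $c$ and, for fixed $c$, downward induction on the layer of $u$.
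Put $\gamma=\pi(\sigma_u)$ and consider any $(j,t)\in\Dom(\sigma_u)$. Put
$\alpha'_i=\pi(z_{u^j,i,\varphi_t^i(c_i)})$ and
$p=(u,\alpha,\gamma,j,t,\alpha')$. For each $i\in[h]$, the arc of kind (e) from
$p$ with $d=c_i$ is kept, so $(p,(c,i))$ is derivable. If $\varphi_t(c)$ is a
counter, then $\alpha'=\alpha(u^j,\varphi_t(c))$. Moreover, either
$\varphi_t(c)<c$, or $t=h+1$ and $u^j$ lies in a higher layer than $u$. So
$(p,(c,0))$ is derivable by induction and (d). By (c),
$((u,\alpha,\gamma),(c,j,t))$ is derivable. As $(j,t)$ was arbitrary, (b)
completes the induction. The goal follows by (a).

For part~4, let $S$ consist of the goal and the following pairs:
\begin{itemize}
\item all $((u,\alpha),c)$ such that $y(z_{u,i,c_i},\alpha_i)=1$ for every $i$;
\item all $((u,\alpha,\gamma),(c,j,t))$ for which, in addition,
$y(\sigma_u,\gamma)=(j,t)$;
\item all $((u,\alpha,\gamma,j,t,\alpha'),(c,i))$ for which both previous
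conditions hold and the bits
$\beta_{i'}=y(z_{u^j,i',\varphi_t^{i'}(c_{i'})},\alpha'_{i'})$, $i'\in[h]$,
satisfy the following: $\beta_i=0$ if $i\ge1$, and all of them equal $1$ if
$i=0$.
\end{itemize}
We check that every rule with conclusion in $S$ has a premise in $S$. For (a),
this holds because the registers $z_{u_0,i,b-1}$ are the constant $1$. For (b),
take $(j,t)=y(\sigma_u,\gamma)$. For (c), take $(c,i)$ if some $\beta_i$ is
$0$. Otherwise $\varphi_t(c)$ is a counter, because the registers with $d=-1$
are the constant $0$, and we take $(c,0)$. For (d), the claim is the definition
of $S$. Finally, a rule of kind (e) with conclusion in $S$ would need an atom
whose nogood agrees with $y$ on all three chosen copies. Such an atom is not in
$J(y)$. Hence no member of $S$ is derivable, and in particular the goal is not.
\end{proof}

\subsection{Lower bounds}

\begin{theorem}\label{thm:horn}
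For every $\varepsilon\in(0,\frac12]$ there is $\delta>0$ such that the
following holds whenever $kl$ is large enough and
$\min(k,l)\ge(kl)^\varepsilon$. There are a colored vertex set $V$ with
$|V|\le k$ and a colored graph $H$ with $v(H),e(H)\le l$ such that, for every
Horn system $\Pi$ for $(V,H)$ of size at most $2^{(kl)^\delta}$, some graph $G$
on $V$ satisfies: $e(G)\le k$, the pair $(G,H)$ is inconsistent, and
\[
\rounds(\Pi,G)\ge(kl)^{1-\varepsilon}.
\]
\end{theorem}

\begin{proof}
Write $N=kl$ and $\theta=N^{\varepsilon/4}$. Choose
\[
h=\lceil10/\varepsilon\rceil,\qquad\delta=\frac{\varepsilon}{10(12h+8)},\qquad
L=\lfloor k/\theta\rfloor,\qquad b=\lfloor(l/\theta)^{1/h}\rfloor,
\]
\[
W=2\lceil N^\delta\rceil,\qquad w=6W,\qquad q=w(h+1),\qquad m=W^6.
\]
Both $L$ and $b$ tend to infinity with $N$, so
$Lb^h=(1-o(1))N^{1-\varepsilon/2}$. Take $V$ and $H$ from
Lemma~\ref{lem:graphs}. We have $b\le N^{\varepsilon/10}$ and
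$W^{12h+8}=O(N^{\varepsilon/10})$. The two size bounds in that lemma are
therefore $O(LN^{\varepsilon/5})=o(k)$ and $O(b^hN^{\varepsilon/5})=o(l)$.

Let $\Pi$ be a Horn system for $(V,H)$ of size $s\le2^{N^\delta}$. We turn it
into a set $\Pi'$ of rules over the input atoms of $\Phi(L,w,b,h)$. For each
edge that belongs to all $G_I$, add a rule without premises that derives its
edge atom. For each edge that is controlled by an input atom, add a rule that
derives its edge atom from that input atom. Then replace each conjunction of
more than two premises by a balanced binary tree of new atoms. These trees have
depth at most $W$.

The set $\Pi'$ has $O(s+k)$ atoms, which is less than $2^W$ for large $N$. It
derives $\bot$ from $I$ exactly when $(G_I,H)$ is inconsistent, and it then
does so within $W(\rounds(\Pi,G_I)+1)$ rounds. In particular, it does not
derive $\bot$ from any $J(y)$. The condition on $m$ in Lemma~\ref{lem:lift}
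holds, since its right-hand side is $O(W^5\log N)$.

Let $\pi$ be the selection given by that lemma, and let $G=G_{I(\pi)}$. The
pair $(G,H)$ is inconsistent. Hence Spoiler wins the query game with $3W$
pebbles within $2W^2(\rounds(\Pi,G)+1)$ queries. By Lemma~\ref{lem:cylinder},
this number exceeds $Lb^h$. Therefore
$\rounds(\Pi,G)=\Omega(N^{1-\varepsilon/2-2\delta})$, which is at least
$N^{1-\varepsilon}$ for large $N$.
\end{proof}

Call an algorithm \emph{Horn-based} if, for each $(V,H)$, it has a Horn system
and rejects $G$ only after deriving $\bot$ in that system. Each firing of a
rule costs one step. Constructing the system and choosing the next rule are
free, and the choice may be adaptive, random or nondeterministic. A derivation
needs at least as many firings as rounds, so we obtain the following.

\begin{corollary}
Let $k$ and $l$ be polynomially related. Every Horn-based algorithm whose
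systems have size $2^{(kl)^{o(1)}}$ needs $(kl)^{1-o(1)}$ steps on some pair
of graphs with at most $k$ and $l$ vertices and edges, respectively.
\end{corollary}

For the original propagation rule nothing is lost in the exponent, and the
constants can be determined.

\begin{theorem}\label{thm:sharp}
Fix a propagation-based algorithm. Let $T_1(k,l)$ be its worst-case time on
connected colored graphs with $e(G)=k$ and $e(H)=l$. Let $T_2(n)$ be its
worst-case time on those with $v(G)+v(H)=n$. Then:
\begin{enumerate}
\item $T_1(k,l)\ge2(k-6)(l-9)$ for all $k\ge7$ and $l\ge12$;
\item $T_2(n)\ge\frac4{27}n^3-O(n^2)$.
\end{enumerate}
Both leading constants are optimal for proof size: the maxima of $\size(G,H)$
over the inconsistent pairs in these two classes are $2kl\pm O(k+l)$ and
$\frac4{27}n^3\pm O(n^2)$.
\end{theorem}

\begin{proof}
For part~1, apply Theorem~\ref{thm:size} with $M=k$ and $N=l-2$. For part~2,
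apply it with $N=\lceil2n/3\rceil$, $M=n-N$ and $l=\binom{N-7}2+9$. The upper
bounds follow from \eqref{eq:upper}. In the first case we use $v(G)\le k+1$ and
$v(H)\le l+1$. In the second we use
$2v(G)e(H)\le v(G)v(H)^2\le\frac4{27}n^3$.
\end{proof}

\subsection{Parallel complexity}

Theorem~\ref{thm:horn} counts rounds, so it applies without change to parallel
Horn-based algorithms with any number of processors. A circuit of AND and OR
gates gives a set of rules of proportional size, with one rule for each AND
gate and one for each wire entering an OR gate. Taking $k=l$ yields the
following.

\begin{corollary}
For every $\varepsilon>0$ there is $\delta>0$ such that, for all large $k$,
there are $V$ and $H$ with $|V|,v(H),e(H)\le k$ and the following property.
Every monotone circuit with at most $2^{k^\delta}$ wires that recognizes the
inconsistent pairs $(G,H)$ from the edges of a graph $G$ on $V$ has depth at
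least $k^{2-\varepsilon}$. The fan-in may be unbounded.
\end{corollary}

The exponent $2$ cannot be raised. Unrolling the $v(G)v(H)+1$ rounds of the
winner proof system gives a monotone circuit of polynomial size and depth
$O(k^2)$.

\section{Conclusion and further questions}

The worst-case cost of the propagation rule is now known up to lower-order
terms, and so is the maximum length of the existential 2-pebble game on binary
structures. The quadratic lower bound does not depend on this particular rule.
Up to a subpolynomial factor, it holds for all monotone inference of size
$2^{(kl)^{o(1)}}$, sequential or parallel.

We have not extended the cubic bound to this generality. Counting rounds cannot
do so, because $v(G)v(H)+1$ rounds always suffice. Does every polynomial-size
Horn system need $n^{3-o(1)}$ rule firings on some $n$-vertex input, if each
rule has at most two premises? It is also open whether the factor
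$(kl)^\varepsilon$ in Theorem~\ref{thm:horn} can be replaced by a
polylogarithmic one for systems of polynomial size. Finally, our proofs use
monotonicity throughout, and they give no bound for algorithms that draw
conclusions from the absence of edges in $G$.

\end{document}
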